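\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Inj}{\operatorname{Inj}}
\newcommand{\Surj}{\operatorname{Surj}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Mod}{\text{Mod--}}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ra}{\rightarrow}

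\begin{document}

\title[Generic representations of Mal'cev varieties]{Generic representation theory of Mal'cev varieties in nondescribing characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\V$ be a locally finite variety of algebras with a Mal'cev term, such as the variety generated by a finite group, ring or module. Let $\Rep(\V;K)$ be the category of contravariant functors from its finitely generated free algebras to modules over a commutative ring $K$. In nondescribing characteristic, and in particular whenever $\Q\subseteq K$, we show that $\Rep(\V;K)$ is glued from the categories of $K[\Aut(A)]$--modules, $A$ a finite algebra, by recollements that preserve Ext groups. The gluing is trivial exactly when $\V$ is the variety of modules over a finite semisimple ring. For vector spaces this is Kuhn's theorem. For modules over a finite ring, with $K$ a field, the gluing is due to Djament and Gaujal.

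We deduce a classification of the simple functors, a highest weight structure in characteristic $0$, and a logarithmic arity bound for clonoids. The last proves the finiteness conjectured by Fioravanti, Kompatscher and Rossi, and extends it to nonabelian sources.

The key input is an averaging lemma for permuting congruences.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\V$ be a variety of algebras, in the sense of universal algebra \cite{burris}, and let $T_n$ be its free algebra on $n\geq 0$ generators. Given a nonzero commutative ring $K$, let $\Rep(\V;K)$ be the abelian category of contravariant functors
$$F:\{T_0,T_1,T_2,\dots\}\ra K\text{--modules}.$$
We write $F(n)$ for $F(T_n)$. When $\V$ consists of the modules over a ring $R$, duality of free modules identifies this with the category of generic representations of $R$. When $\V$ is a variety of groups, $F$ is a compatible family of representations of the endomorphism monoids of relatively free groups.

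The following is known in nondescribing characteristic.
\begin{itemize}
\item For vector spaces over a finite field $\F$ whose characteristic is invertible in $K$, Kuhn \cite{kuhn} proved that $\Rep(\V;K)$ is the product of the categories of $K[GL_n(\F)]$--modules. He used a theorem of Kov\'acs \cite{kovacs}. Another proof is in \cite{gaujal}, and sufficient conditions for such decompositions over Reedy categories are in \cite{dll}.
\item For modules over a finite ring whose order is invertible in a field $K$, Djament and Gaujal \cite{dg} constructed a filtration of $\Rep(\V;K)$ whose layers are products of categories of $K[\Aut(A)]$--modules. They classified the simple functors, proved a conjecture of \cite{dtv} on their dimensions, and showed that the filtration preserves Ext groups and has stages of finite global dimension in characteristic $0$. Their work also covers more general additive source categories, which we do not consider.
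\end{itemize}

The arguments of \cite{dg} use Pontryagin duality and parabolic shift functors, which depend on the source being additive. We show that additivity is unnecessary, and that $K$ need not be a field.

Recall that $\V$ is \emph{locally finite} if each $T_n$ is finite, and \emph{Mal'cev} if it has a term $m$ satisfying $m(x,y,y)=x=m(y,y,x)$. The congruences of an algebra $A$ form a lattice $\Con(A)$. Its least element is written $0$, and its minimal nonzero elements are called \emph{atoms}. If $\V$ has no constants, the empty algebra counts as a finite algebra.

\begin{defn}
A locally finite Mal'cev variety $\V$ is \emph{nondescribing} for $K$ if, for every finite $A\in\V$ and every atom $\alpha\in\Con(A)$, the cardinality of each $\alpha$--class is invertible in $K$.
\end{defn}

This always holds if $\Q\subseteq K$. Call an algebra \emph{group-like} if it has a group structure for which $xy^{-1}z$ is a term operation. Groups, rings, Lie rings, modules and affine spaces are examples. The variety generated by a finite group-like algebra $A$ is nondescribing as soon as $|A|$ is invertible in $K$ (Lemma~\ref{grouplike}).

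For a finite algebra $A$, put $G_A=\Aut(A)$ and $L_A(n)=K[\Hom(T_n,A)]=K[A^n]$. Define
$$\Delta_A=\bigcap_{0\neq\theta\in\Con(A)}\ker(L_A\ra L_{A/\theta}),
\qquad
\nabla_A=L_A\Big/\sum_{B\subsetneq A}L_B,$$
where $B$ runs over proper subalgebras. For modules, these are the functors $\mathrm Q^A$ and $\mathrm Q_A$ of \cite{dg}, which go back to Powell's co-Weyl functors \cite{powell}. Since $G_A$ acts on $\Delta_A$, the functor $e_A=\Hom(\Delta_A,-)$ takes values in the category $\Mod K[G_A]$ of right modules. For such a module $M$, put
$$\Delta_A(M)=M\otimes_{K[G_A]}\Delta_A,\qquad \nabla_A(M)=M\otimes_{K[G_A]}\nabla_A.$$

Order the isomorphism classes of finite algebras by letting $B\preceq A$ if $B$ is a \emph{subquotient} of $A$, that is, a quotient of a subalgebra. For a finite set $\Lambda$ of classes closed under subquotients, let $\Rep_\Lambda\subseteq\Rep(\V;K)$ be the full subcategory of subquotients of direct sums of functors $L_A$ with $A\in\Lambda$. Every finitely generated functor lies in some $\Rep_\Lambda$.

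Finally, let $d(A)=g(A)+c(A)$. Here $g(A)$ is the least number of generators of $A$, and $c(A)$ is the length of the interval in $\Con(A)$ from $0$ to the join of the atoms. For a module, $c(A)$ is the length of the socle.

\begin{thm}\label{main}
Let $\V$ be a locally finite Mal'cev variety that is nondescribing for $K$. Let $\Lambda$ be a finite set of isomorphism classes of finite algebras, closed under subquotients.
\begin{enumerate}
\item[(a)] If $A$ is maximal in $\Lambda$, there is a recollement of abelian categories
$$\Rep_{\Lambda\smallsetminus\{A\}}\ \hookrightarrow\ \Rep_\Lambda\ \xrightarrow{\ e_A\ }\ \Mod K[G_A].$$
The left adjoint of $e_A$ is $\Delta_A(-)$. Its right adjoint is $\nabla_A(-)$, which is exact.
\item[(b)] $\Rep_\Lambda$ is closed under extensions in $\Rep(\V;K)$, and the inclusion induces isomorphisms on all Ext groups.
\item[(c)] If $F\in\Rep_\Lambda$ and $F(d(A))=0$ for all $A\in\Lambda$, then $F=0$.
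\item[(d)] The functor
$$(e_A)_A:\Rep(\V;K)\ra\prod_{A}\Mod K[G_A],$$
where $A$ runs over all isomorphism classes of finite algebras, is an equivalence if and only if $\V$ is term equivalent to the variety of modules over a finite semisimple ring.
\end{enumerate}
\end{thm}

Term equivalence here takes nullary terms into account. Part (d) contains Kuhn's theorem and locates exactly the varieties for which his decomposition persists. Our proof uses neither Kov\'acs' theorem nor the results of \cite{dg}.

The next two corollaries keep the hypotheses of the theorem.

\begin{cor}\label{simple cor}
Let $K$ be a field. The simple functors are classified by pairs $(A,M)$, with $A$ a finite algebra and $M$ a simple $K[G_A]$--module, the pair $(A,M)$ giving the image $S(A,M)$ of $\Delta_A(M)\ra\nabla_A(M)$. Every finitely generated $F$ has finite length, and there are rational numbers $a_k$, almost all zero, with $\dim F(n)=\sum_{k\geq 0}a_kk^n$ for all $n\geq0$.
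\end{cor}

The \emph{height} of a finite algebra is the greatest length of a chain of proper subquotients descending from it. A functor has height at most $h$ if it lies in some $\Rep_\Lambda$ with all members of $\Lambda$ of height at most $h$.

\begin{cor}\label{hw cor}
Let $K$ be an algebraically closed field of characteristic $0$.
\begin{enumerate}
\item[(a)] The finitely generated functors form a lower finite highest weight category, with standard objects $\Delta_A(M)$ and costandard objects $\nabla_A(M)$, $M$ simple. Its tilting objects are the summands of finite sums of functors $L_A$.
\item[(b)] Its bounded derived category is equivalent to the bounded homotopy category of the additive Karoubi envelope of the $K$--linearized category of finite algebras.
\item[(c)] If $F$ and $F'$ have heights at most $h$ and $h'$, then $\Ext^i(F,F')=0$ for $i>h+h'$.
\item[(d)] $\Rep(\V;K)$ is semisimple if and only if $\V$ is term equivalent to the variety of modules over a finite semisimple ring.
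\end{enumerate}
\end{cor}

Taking $K=\Z/r$ gives a result in universal algebra. A \emph{clonoid} from an algebra $A$ to an algebra $B$ is a set of functions $A^n\ra B$, $n\geq1$, closed under composition with term operations of $A$ on the inside and of $B$ on the outside.

\begin{cor}\label{clonoid cor}
Let $A$ be a finite group-like algebra. Let $B$ be a finite module, or more generally a finite algebra that is group-like for an abelian group. If $|A|$ and $|B|$ are coprime, every clonoid from $A$ to $B$ is generated by its members of arity at most $1+2\log_2|A|$. In particular, there are only finitely many such clonoids.
\end{cor}

For modules $A$ and $B$, this finiteness was conjectured by Fioravanti, Kompatscher and Rossi \cite{fkr}, who proved it when $A$ is a vector space. Earlier cases are in \cite{mw}. The corollary also covers the version for abelian Mal'cev algebras stated in \cite[Conjecture 1]{wynne}.

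\begin{ex}
Let $A$ be a finite group of order invertible in $K$, and let $\V$ be the variety it generates. Then $\nabla_A(K)(n)$ has as basis the normal subgroups of $T_n$ with quotient isomorphic to $A$. As $e_A$ and $\nabla_A(-)$ are exact and adjoint, parts (a) and (b) of the theorem give
$$\Ext^*_{\Rep(\V;K)}(\nabla_A(K),\nabla_A(K))\simeq H^*(\Aut(A);K).$$
This is a nonabelian version of the Grassmannian example in \cite{kuhn}.
\end{ex}

The Mal'cev condition has replaced additivity before, in Knop's tensor envelopes \cite{knop} and in the work of Sawin and Wood \cite{sw}. Flake and Gruber \cite{fg}, building on \cite{bs}, realize many categories with a triangular structure as the tilting objects of abstractly constructed highest weight categories. Corollary~\ref{hw cor} gives a concrete realization for the category of finite algebras.

Section~\ref{proof sec} proves the theorem and \S\ref{further sec} the corollaries. In \S\ref{sets sec} we turn to finite sets and to free groups.

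\section{Proof of the main theorem}\label{proof sec}

In this section $\V$ and $K$ are as in Theorem~\ref{main}, and all algebras are finite members of $\V$. Unlabelled Ext groups are computed in $\Rep(\V;K)$. A homomorphism $f:A\ra B$ induces $L_f:L_A\ra L_B$. For $\theta\in\Con(A)$, we write $p_\theta$ both for $K[A]\ra K[A/\theta]$ and for $L_A\ra L_{A/\theta}$.

\subsection{An averaging lemma}

By Mal'cev's theorem \cite[\S II.12]{burris}, congruences in $\V$ permute: the join $\alpha\vee\varphi$ is the composite relation $\alpha\circ\varphi$. The following lemma is the only place where the hypothesis on $K$ is used.

\begin{lem}\label{average}
For each $\theta\in\Con(A)$ there is a $K$--linear section $s_\theta:K[A/\theta]\ra K[A]$ of $p_\theta$ such that, for every $\varphi\in\Con(A)$, the map $p_\varphi s_\theta$ factors through the projection $K[A/\theta]\ra K[A/(\theta\vee\varphi)]$.
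\end{lem}

\begin{proof}
For $\theta=0$ take the identity. For an atom $\alpha$ and an $\alpha$--class $Y$, put
$$s_\alpha[Y]=\frac1{|Y|}\sum_{a\in Y}[a].$$
If $\alpha\leq\varphi$, there is nothing to check beyond the fact that $p_\varphi s_\alpha$ is the projection. Otherwise $\alpha\wedge\varphi=0$. Let $Z$ be the $(\alpha\vee\varphi)$--class containing $Y$. Every $\varphi$--class in $Z$ meets $Y$ because $\alpha\vee\varphi=\alpha\circ\varphi$, and it does so in one point because $\alpha\wedge\varphi=0$. So $p_\varphi s_\alpha[Y]$ is the average of the $\varphi$--classes in $Z$, and depends only on $Z$.

For general $\theta\neq0$, choose an atom $\alpha\leq\theta$. By induction on $|A|$ there is a suitable section $s':K[A/\theta]\ra K[A/\alpha]$. Put $s_\theta=s_\alpha s'$. Then $p_\varphi s_\alpha$ factors through $K[A/\alpha]\ra K[A/(\alpha\vee\varphi)]$, and the composite of this projection with $s'$ factors through $K[A/\theta]\ra K[A/(\theta\vee\varphi)]$.
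\end{proof}

Since $K[A^n]=K[A]^{\otimes n}$, the map $s_\theta^{\otimes n}:L_{A/\theta}(n)\ra L_A(n)$ has the same properties. These maps need not form a natural transformation.

\subsection{Projective generators}

Put $P_n=L_{T_n}$. Then $\Hom(P_n,F)=F(n)$ by Yoneda's lemma, so the $P_n$ are small projective generators of $\Rep(\V;K)$.

\begin{defn}
Let $I_n^\Lambda\subseteq P_n$ be the intersection of the kernels of the maps $L_f$, over all $f:T_n\ra A$ with $A\in\Lambda$. Let $P_n^\Lambda=P_n/I_n^\Lambda$.
\end{defn}

The functor $P_n^\Lambda$ embeds in a finite sum of functors $L_A$ with $A\in\Lambda$, so it lies in $\Rep_\Lambda$. Every map $P_n\ra L_A$ is a linear combination of maps $L_f$, and $P_n$ is projective. It follows that:
\begin{itemize}
\item $F$ lies in $\Rep_\Lambda$ if and only if, for all $n$, every map $P_n\ra F$ kills $I_n^\Lambda$.
\item The $P_n^\Lambda$ are small projective generators of $\Rep_\Lambda$, and $\Hom(P_n^\Lambda,F)=F(n)$ for $F\in\Rep_\Lambda$.
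\end{itemize}

\subsection{The functors $\Delta_A$}

For an upward closed subset $U\subseteq\Con(A)$, let
$$N_U=\bigcap_{\theta\in U}\ker p_\theta\subseteq L_A.$$
Thus $N_\emptyset=L_A$, $N_{\Con(A)\smallsetminus\{0\}}=\Delta_A$, and $N_{\Con(A)}=0$. The theorem rests on two propositions, whose proofs are given in \S\ref{proof 1} and \S\ref{proof 2}.

\begin{prop}\label{prop 1}
If $\theta$ is a minimal element of $U$, then $p_\theta$ induces an isomorphism
$$N_{U\smallsetminus\{\theta\}}/N_U\simeq\Delta_{A/\theta}.$$
Hence, for upward closed sets $U'\subseteq U$, the functor $N_{U'}/N_U$ has a finite filtration with one quotient $\Delta_{A/\theta}$ for each $\theta\in U\smallsetminus U'$.
\end{prop}

\begin{prop}\label{prop 2}
For algebras $A$ and $B$ and any $M\in\Mod K[G_B]$, the assignment $f\mapsto L_f$ induces isomorphisms
\begin{align*}
\Ext^*(L_A,L_B)&\simeq K[\Hom(A,B)],\\
\Ext^*(\Delta_A,L_B)&\simeq K[\Inj(A,B)],\\
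\Ext^*(\Delta_A,\nabla_B(M))&\simeq M\otimes_{K[G_B]}K[\Iso(A,B)],
\end{align*}
with the right sides placed in degree $0$.
\end{prop}

Here $\Inj$, $\Surj$ and $\Iso$ denote sets of injective, surjective and bijective homomorphisms. In the additive setting, the first isomorphism is in \cite{dtv,dg}. Since automorphisms of $A$ preserve $\Delta_A$, the second gives $\End(\Delta_A)=K[G_A]$.

The set $U_\Lambda=\{\theta\in\Con(T_n)\mid T_n/\theta\in\Lambda\}$ is upward closed. As $\Lambda$ is closed under subalgebras, $I_n^\Lambda=N_{U_\Lambda}$. So Proposition~\ref{prop 1} yields finite filtrations
\begin{itemize}
\item of $P_n^\Lambda$ by functors $\Delta_B$ with $B\in\Lambda$,
\item of $I_n^\Lambda$ by functors $\Delta_B$ with $B\notin\Lambda$, and
\item of $I_n^{\Lambda\smallsetminus\{A\}}/I_n^\Lambda$ by copies of $\Delta_A$, when $A$ is maximal in $\Lambda$.
\end{itemize}

The next lemma takes the place of Kov\'acs' idempotent.

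\begin{lem}\label{summand}
If $A$ is maximal in $\Lambda$, then $\Delta_A$ is a direct summand of $P^\Lambda_{d(A)}$.
\end{lem}

\begin{proof}
Put $c=c(A)$ and $n=d(A)$. Choose a maximal chain $0=\theta_0<\dots<\theta_c$ from $0$ to the join of the atoms of $\Con(A)$. For each $i$, choose distinct $\theta_{i-1}$--classes $u_i,v_i$ inside one $\theta_i$--class, and put
$$y_i=s_{\theta_{i-1}}([u_i]-[v_i]),\qquad y=y_1\otimes\dots\otimes y_c=\sum_{w\in A^c}\lambda_w[w].$$
Given an atom $\alpha$, let $i$ be least with $\alpha\leq\theta_i$. Then $\theta_{i-1}\vee\alpha=\theta_i$, so $p_\alpha y_i=0$ by Lemma~\ref{average}. Every nonzero congruence contains an atom, so $y\in\Delta_A(c)$. The coefficients of $y_i$ sum to $1$ over $u_i$, and therefore
\begin{equation}\label{sum one}
\sum_{w\in u_1\times\dots\times u_c}\lambda_w=1.
\end{equation}
(If $|A|\leq1$, then $c=0$ and $y$ is the empty tuple.)

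Choose a generating tuple $a\in A^{g(A)}$. For $w\in A^c$, let $f_w:T_n\ra A$ be the surjection given by the tuple $(a,w)$, and let $\kappa_w$ be its kernel congruence. Each $\kappa_w$ is minimal in $U_\Lambda$, since $A$ is maximal in $\Lambda$. The $\kappa_w$ are distinct, since an automorphism of $A$ fixing $a$ is the identity.

The element $[a]\otimes y\in\Delta_A(n)$ corresponds to the map
$$\xi=\sum_w\lambda_wL_{f_w}:P_n^\Lambda\ra\Delta_A.$$
By Proposition~\ref{prop 1}, $L_{f_w}$ maps the subfunctor $N_{U_\Lambda\smallsetminus\{\kappa_w\}}/N_{U_\Lambda}$ of $P_n^\Lambda$ isomorphically onto $\Delta_A$. Let $j_w:\Delta_A\ra P_n^\Lambda$ be given by the inverse. For $w'\neq w$ we have $\kappa_{w'}\in U_\Lambda\smallsetminus\{\kappa_w\}$, so $L_{f_{w'}}j_w=0$. Thus $\xi j_w=\lambda_w\cdot\mathrm{id}$. By \eqref{sum one}, the sum of the $j_w$ over $u_1\times\dots\times u_c$ is a section of $\xi$.
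\end{proof}

\subsection{Proof of Theorem~\ref{main}}

When $A$ is maximal in $\Lambda$, we write $\Lambda'=\Lambda\smallsetminus\{A\}$. Inductions on $|\Lambda|$ start from $\Rep_\emptyset=0$.

\begin{proof}[Proof of (a)]
By Lemma~\ref{summand}, $e_A$ is exact on $\Rep_\Lambda$ and preserves direct sums. For $B\in\Lambda'$ we have $e_AL_B=K[\Inj(A,B)]=0$, so $e_A$ kills $\Rep_{\Lambda'}$. Conversely, let $F\in\Rep_\Lambda$ with $e_AF=0$. Every map $P_n^\Lambda\ra F$ kills $I_n^{\Lambda'}/I_n^\Lambda$, which is filtered by copies of $\Delta_A$. So $F\in\Rep_{\Lambda'}$.

The functor $\Delta_A(-)$ takes values in $\Rep_\Lambda$ and is left adjoint to $e_A$. The unit $M\ra e_A\Delta_A(M)$ is an isomorphism for $M=K[G_A]$, and hence for all $M$, since both sides preserve colimits.

The functor $\nabla_A(-)$ also takes values in $\Rep_\Lambda$. It is exact because $G_A$ acts freely on the basis $\Surj(T_n,A)$ of $\nabla_A(n)$. Proposition~\ref{prop 2} gives $e_A\nabla_A(M)=M$, so for $F\in\Rep_\Lambda$ there is a natural map
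$$\Hom(F,\nabla_A(M))\ra\Hom_{K[G_A]}(e_AF,M).$$
This is bijective for $F=\Delta_A$. It is also bijective for $F=\Delta_B$ with $B\in\Lambda'$, where both sides vanish. Both sides are exact on short exact sequences of functors filtered by such $\Delta$'s: the left by Proposition~\ref{prop 2}, and the right because $e_A$ takes these functors to free modules. So the map is bijective for $F=P_n^\Lambda$, and then, using presentations, for all $F\in\Rep_\Lambda$.

Thus $e_A$ is exact, has kernel $\Rep_{\Lambda'}$, and has fully faithful left and right adjoints. This is the asserted recollement.
\end{proof}

We record a consequence. For $F\in\Rep_\Lambda$, the counit and unit
\begin{equation}\label{unit}
\Delta_A(e_AF)\ra F\qquad\text{and}\qquad F\ra\nabla_A(e_AF)
\end{equation}
become isomorphisms under $e_A$, so their kernels and cokernels lie in $\Rep_{\Lambda'}$.

\begin{proof}[Proof of (b)]
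Let $F\in\Rep_\Lambda$ and $B\notin\Lambda$. Then $\Ext^*(\Delta_B,F)=0$ by induction on $|\Lambda|$, using the unit in \eqref{unit} and Proposition~\ref{prop 2}. Hence
$$\Ext^*(I_n^\Lambda,F)=0\quad\text{for all }n.$$
Conversely, any functor $F$ with $\Hom(I_n^\Lambda,F)=0$ for all $n$ lies in $\Rep_\Lambda$. This characterization shows that $\Rep_\Lambda$ is closed under extensions.

The vanishing also gives $\Ext^i(P_n^\Lambda,F)=0$ for $i>0$ and $F\in\Rep_\Lambda$. So a resolution by direct sums of the $P_n^\Lambda$ computes Ext into $F$ in both categories.
\end{proof}

\begin{proof}[Proof of (c)]
Let $A$ be maximal in $\Lambda$. By Lemma~\ref{summand}, $e_AF$ is a summand of $F(d(A))=0$. So $F\in\Rep_{\Lambda'}$, and induction applies.
\end{proof}

Part (d) requires a way to recognize semisimple module varieties.

\begin{lem}\label{recognize}
Suppose that every $L_A$ is projective in $\Rep(\V;K)$, and that $|\Hom(A,B)|=|\Hom(B,A)|$ for all $A$ and $B$. Then $\V$ is term equivalent to the variety of modules over a finite semisimple ring.
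\end{lem}

\begin{proof}
The one-element algebra is terminal, so by symmetry it is initial among finite algebras. It is therefore $T_0$, and its element is a constant $0$.

Coproducts of finite algebras are finite, by local finiteness. The canonical map $\gamma:A\sqcup B\ra A\times B$ is onto, since $(a,b)=m((a,0),(0,0),(0,b))$. For every $C$,
$$|\Hom(A\times B,C)|=|\Hom(C,A)|\,|\Hom(C,B)|=|\Hom(A\sqcup B,C)|.$$
Precomposition with $\gamma$ is injective, hence bijective, and so $\gamma$ is an isomorphism.

Thus $T_n$ is the biproduct of $n$ copies of $T_1$, and maps between free algebras are matrices over the finite semiring $R=\End(T_1)$. In other words, $\V$ is term equivalent to the variety of $R$--semimodules. Write $m(x,y,z)=xr+ys+zt$. The Mal'cev identities give $r=1$ and $r+s=0$, so $R$ is a ring.

If $\pi:B\ra A$ is onto, then $L_\pi$ has a section. By Proposition~\ref{prop 2}, this gives an identity $\sum_i\mu_i[\pi\sigma_i]=[\mathrm{id}_A]$ in $K[\End(A)]$, with $\sigma_i\in\Hom(A,B)$. So some $\sigma_i$ is a section of $\pi$. Hence $R$ is semisimple.
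\end{proof}

\begin{proof}[Proof of (d)]
If all the $\Delta_A$ are projective, Proposition~\ref{prop 1} gives
\begin{equation}\label{split}
L_B\simeq\bigoplus_{\theta\in\Con(B)}\Delta_{B/\theta}.
\end{equation}

Suppose that $(e_A)_A$ is an equivalence. By Yoneda's lemma, $\Delta_A$ corresponds to $K[G_A]$ placed in the factor indexed by $A$. So the $\Delta_A$ are projective, and $\Hom(\Delta_A,\Delta_B)=0$ for $A\not\simeq B$. By \eqref{split}, each $L_B$ is projective and the rank of $\Hom(L_A,L_B)=K[\Hom(A,B)]$ is symmetric in $A$ and $B$. Now apply Lemma~\ref{recognize}.

Conversely, let $\V$ be the modules over a finite semisimple ring. Each $B$ is a retract of some $T_n$, so $L_B$ is a small projective. As $L_B/\Delta_B$ is filtered by the $\Delta_{B/\theta}$ with $\theta\neq0$, induction on $|B|$ shows that $\Delta_B$ is a summand of $L_B$. So \eqref{split} holds, and the $\Delta_B$ are small projective generators.

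Apply $e_A$ to \eqref{split}. The left side becomes a free $K$--module of rank $|\Inj(A,B)|$. On the right, the terms with $B/\theta\simeq A$ give a free summand of rank $|\Surj(B,A)|$. These ranks agree: the module category is a product of categories of vector spaces over finite fields, where one can transpose matrices. A surjection between free $K$--modules of the same finite rank is bijective, so the remaining terms vanish. Taking $\theta=0$ shows that $\Hom(\Delta_A,\Delta_B)=0$ for $A\not\simeq B$. Morita theory for a set of small projective generators now finishes the proof, as in \cite{kuhn}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop 1}}\label{proof 1}

Put $U'=U\smallsetminus\{\theta\}$. The kernel of $p_\theta$ on $N_{U'}$ is $N_U$. The image lies in $\Delta_{A/\theta}$, because $U'$ contains every congruence strictly above $\theta$.

For surjectivity, take $y\in\Delta_{A/\theta}(n)$ and put $x=s_\theta^{\otimes n}(y)$, so that $p_\theta x=y$. If $\varphi\in U'$, then $\varphi\not\leq\theta$ by minimality, so $\theta\vee\varphi>\theta$. Thus $y$ maps to zero in $L_{A/(\theta\vee\varphi)}(n)$, and $p_\varphi x=0$ by Lemma~\ref{average}. Hence $x\in N_{U'}(n)$.

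For the last assertion, note that when $U'\subsetneq U$ are upward closed, a minimal element of $U\smallsetminus U'$ is minimal in $U$. Remove such elements one at a time. \qed

\subsection{Proof of Proposition~\ref{prop 2}}\label{proof 2}

Fix $B$ and $M$. Let $X$ be one of the following contravariant functors on all finite algebras:
$$X(A)=K[\Hom(A,B)]\qquad\text{or}\qquad X(A)=M\otimes_{K[G_B]}K[\Surj(A,B)].$$
Here $K[\Surj(A,B)]$ is regarded as the quotient of $K[\Hom(A,B)]$ by the span of the nonsurjective maps. The restriction $X_0$ of $X$ to free algebras is $L_B$ or $\nabla_B(M)$.

Given a surjection $\pi:C\ra A$, let $C_k=C\times_A\dots\times_AC$, with $k+1$ factors. These form a simplicial algebra $C_\bullet$ augmented over $A$.

\begin{lem}\label{cech}
The complex $0\ra X(A)\ra X(C_0)\ra X(C_1)\ra\cdots$ is exact.
\end{lem}

\begin{proof}
Let $\Map$ denote all maps of sets. A set-theoretic section of $\pi$ gives the augmented simplicial set $C_\bullet\ra A$ an extra degeneracy. So
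$$0\ra K[\Map(A,B)]\ra K[\Map(C_0,B)]\ra K[\Map(C_1,B)]\ra\cdots$$
is contractible as a complex of $K[G_B]$--modules.

Its differentials are alternating sums of precompositions with surjective homomorphisms $q$. For such $q$, a function $f$ is a homomorphism if and only if $fq$ is, and $f$ is surjective if and only if $fq$ is. So the homomorphisms span a direct summand of this complex of $K[G_B]$--modules, and so do the surjective homomorphisms. Both summands are contractible, and $M\otimes_{K[G_B]}-$ preserves contractibility.
\end{proof}

\begin{lem}\label{acyclic}
The natural map $\iota_A:X(A)\ra\Hom(L_A,X_0)$ is bijective, and $\Ext^i(L_A,X_0)=0$ for $i>0$.
\end{lem}

\begin{proof}
For free $A$ this is Yoneda's lemma. In general, choose a surjection $C=T_n\ra A$. Then $L_{C_\bullet}\ra L_A$ is a resolution, since its value at each free algebra has an extra degeneracy.

Compare the exact sequence $0\ra X(A)\ra X(C_0)\ra X(C_1)$ with
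$$0\ra\Hom(L_A,X_0)\ra\Hom(L_{C_0},X_0)\ra\Hom(L_{C_1},X_0).$$
As $\iota_{C_0}$ is bijective, $\iota_A$ is injective. This holds for every finite algebra, in particular for $C_1$, and it follows that $\iota_A$ is also surjective.

The rest is the usual passage from \v{C}ech cohomology to derived functors. Let $i>0$, and assume that $\Ext^j(L_{A'},X_0)=0$ for $0<j<i$ and all $A'$. Consider the spectral sequence
$$E_1^{k,j}=\Ext^j(L_{C_k},X_0)\Longrightarrow\Ext^{k+j}(L_A,X_0).$$
We have $E_1^{0,i}=0$ because $L_{C_0}$ is projective, $E_1^{k,i-k}=0$ for $0<k<i$ by assumption, and $E_2^{i,0}=0$ by Lemma~\ref{cech}. So $\Ext^i(L_A,X_0)=0$.
\end{proof}

This proves the first isomorphism of the proposition.

Next we show that $\Ext^i(\Delta_A,X_0)=0$ for $i>0$, by induction on $|A|$. By Proposition~\ref{prop 1}, $L_A/\Delta_A$ is filtered by the $\Delta_{A/\theta}$ with $\theta\neq0$, so $\Ext^i(L_A/\Delta_A,X_0)=0$ for $i>0$. Lemma~\ref{acyclic} and the long exact sequence give the vanishing for $\Delta_A$. They also show that restriction
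\begin{equation}\label{restrict}
X(A)=\Hom(L_A,X_0)\ra\Hom(\Delta_A,X_0)
\end{equation}
is onto.

To find its kernel, we claim that a map $\psi:L_A\ra X_0$ that kills $N_U$ is a sum of maps factoring through the $p_\theta$ with $\theta\in U$. This is clear for $U=\emptyset$. Otherwise let $\theta$ be minimal in $U$. By Proposition~\ref{prop 1}, the restriction of $\psi$ to $N_{U\smallsetminus\{\theta\}}$ induces a map $\Delta_{A/\theta}\ra X_0$. By \eqref{restrict}, this extends to $\psi':L_{A/\theta}\ra X_0$. Then $\psi-\psi'p_\theta$ kills $N_{U\smallsetminus\{\theta\}}$, and the claim follows by induction on $|U|$.

Taking $U=\Con(A)\smallsetminus\{0\}$, we obtain
$$\Hom(\Delta_A,X_0)=X(A)\Big/\sum_{\theta\neq0}X(A/\theta).$$
This quotient discards exactly the noninjective homomorphisms. For our two choices of $X$, it is $K[\Inj(A,B)]$ and $M\otimes_{K[G_B]}K[\Iso(A,B)]$. \qed

\section{Consequences and related results}\label{further sec}

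Write $\Lambda(A)$ for the set of isomorphism classes of subquotients of $A$.

\subsection{Simple functors and their dimensions}

\begin{proof}[Proof of Corollary~\ref{simple cor}]
A finitely generated $F$ lies in some $\Rep_\Lambda$ and has finite dimensional values. By Theorem~\ref{main}(c), its length is at most $\sum_{A\in\Lambda}\dim F(d(A))$.

In a recollement, the simple objects outside the subcategory correspond bijectively to the simple objects of the quotient, by taking the image of the canonical map from the left adjoint to the right adjoint; see \cite{genrep2}. So for $A$ maximal in $\Lambda$, the simples of $\Rep_\Lambda$ not in $\Rep_{\Lambda'}$ are the $S(A,M)$, each occurring once. Every simple functor lies in some $\Rep_\Lambda$, and $S(A,M)$ does not depend on $\Lambda$. This gives the classification.

For finite dimensional $M$, M\"obius inversion over the subalgebras of $A$ gives
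$$\dim\nabla_A(M)(n)=\frac{\dim M}{|G_A|}\,|\Surj(T_n,A)|=\frac{\dim M}{|G_A|}\sum_{B\subseteq A}\mu(B,A)\,|B|^n,$$
where $0^0=1$. If $F\in\Rep_\Lambda$ has finite dimensional values, then $e_AF$ is finite dimensional by Lemma~\ref{summand}. The formula for $\dim F(n)$ follows by induction on $|\Lambda|$, using the unit in \eqref{unit}.
\end{proof}

\subsection{The highest weight structure}

We use the basic theory of quasi-hereditary algebras \cite{dr}. We also use Ringel's theorem \cite{ringel} that, for such an algebra, the indecomposable objects with both a standard and a costandard filtration (the indecomposable tilting objects) are classified by their highest weights. Lower finite highest weight categories are as in \cite{bs}: each weight lies above finitely many others, and the truncations to finite lower sets are module categories of quasi-hereditary algebras.

\begin{proof}[Proof of Corollary~\ref{hw cor}]
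(a) Put $(B,N)<(A,M)$ if $B$ is a proper subquotient of $A$. By Theorem~\ref{main}(c), $\bigoplus_{A\in\Lambda}P^\Lambda_{d(A)}$ is a projective generator of $\Rep_\Lambda$. So $\Rep_\Lambda$ is the module category of a finite dimensional algebra.

Since $K[G_A]$ is semisimple, Theorem~\ref{main}(a) shows that $\Delta_A(M)$ is projective and $\nabla_A(M)$ is injective in $\Rep_{\Lambda(A)}$. Both have endomorphism ring $K$, so they are the projective cover and the injective hull of $S(A,M)$ there. The functor $e_A$ takes both to $M$, so their other composition factors have smaller weight. They are therefore the standard and costandard objects.

Each $\Delta_A$ is a direct sum of standard objects, so each $P_n^\Lambda$ has a standard filtration, and so do its summands \cite{dr}. By Proposition~\ref{prop 2}, the multiplicity of $\Delta_B(N)$ in the projective cover of $S(A,M)$ in $\Rep_\Lambda$ is $[\nabla_B(N):S(A,M)]$ for $B\in\Lambda$. This is $1$ for equal weights, and otherwise vanishes unless $(B,N)>(A,M)$. Thus the algebra is quasi-hereditary. With Theorem~\ref{main}(b), this proves the first assertion.

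The functor $L_A$ has a standard filtration by Proposition~\ref{prop 1}. Sorting tuples by the subalgebra they generate gives a filtration with quotients $\nabla_B$, $B\subseteq A$. So $L_A$ is tilting. As $e_AL_A=K[G_A]$, it has every $S(A,M)$ as a composition factor, and these have maximal weight in $\Rep_{\Lambda(A)}$. So the indecomposable tilting object of highest weight $(A,M)$ is a summand of $L_A$.

(b) By Proposition~\ref{prop 2}, the tilting objects form the stated Karoubi envelope and have no higher extensions with each other. So their bounded homotopy category embeds fully in the bounded derived category. By induction on weights, the image contains the standard objects, and then the simple ones. It is therefore everything.

(c) Let $F\in\Rep_\Lambda$, with all members of $\Lambda$ of height at most $h$. The members of height exactly $h$ are maximal. Summing \eqref{unit} over them gives maps
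$$\bigoplus_A\Delta_A(e_AF)\ra F\qquad\text{and}\qquad F\ra\bigoplus_A\nabla_A(e_AF).$$
Each of these $e_A$ takes both maps to isomorphisms. So their kernels and cokernels have height at most $h-1$, and are zero if $h=0$.

By Maschke's theorem, the source of the first map is a summand of a sum of functors $\Delta_A$. Proposition~\ref{prop 2} and induction on $h$ then give $\Ext^i(F,\nabla_B(N))=0$ for $i>h$ and all $B$ and $N$. Now fix $F$ and use the second map for $F'$. Induction on $h'$ gives $\Ext^i(F,F')=0$ for $i>h+h'$.

(d) If $\Rep(\V;K)$ is semisimple, then each $L_A$ is projective and $\dim\Hom(L_A,L_B)$ is symmetric in $A$ and $B$, so Lemma~\ref{recognize} applies. The converse follows from Theorem~\ref{main}(d) and Maschke's theorem.
\end{proof}

\subsection{Group-like algebras and clonoids}

\begin{lem}\label{grouplike}
Let $A$ be a finite group-like algebra of order invertible in $K$. The variety $\V$ it generates is locally finite, Mal'cev and nondescribing for $K$. Moreover, $d(C)\leq1+2\log_2|A|$ for all $C\preceq A$.
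\end{lem}

\begin{proof}
The term $xy^{-1}z$ is a Mal'cev term. The free algebra $T_n$ embeds in $A^{A^n}$. So $\V$ is locally finite, and each finite $C\in\V$ is a quotient of a subalgebra $S$ of some finite power $A^k$.

In any member of $\V$, the map $x\mapsto xy^{-1}z$ is a bijection from the congruence class of $y$ to that of $z$. So all classes of a congruence have the same size. The preimage in $S$ of a congruence class of $C$ is closed under $xy^{-1}z$, and so is a coset of a subgroup of $A^k$. As the fibres of $S\ra C$ have equal size, the size of the class divides $|A|^k$. Thus $\V$ is nondescribing.

Sizes at least double along a strictly increasing chain of nonempty subalgebras, as do class sizes along a strictly increasing chain of congruences. So $g(C)\leq1+\log_2|A|$ and $c(C)\leq\log_2|A|$ for $C\preceq A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{clonoid cor}]
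We may assume $|B|>1$. Let $K=\Z/|B|$, let $\V$ be generated by $A$, and let $d$ be the maximum of $1$ and the numbers $d(C)$ for $C\preceq A$. By Lemma~\ref{grouplike}, it suffices to show that a clonoid $\mathcal C$ is determined by its $n$--ary parts $\mathcal C_n$ for $n\leq d$. Indeed, the clonoid they generate has the same parts in these arities.

If $\mathcal C_1$ is empty, so is $\mathcal C$. Otherwise fix $f\in\mathcal C_1$. Since $\mathcal C_n$ is closed under $x-y+z$, we have $\mathcal C_n=f(x_1)+D_n$, where $D_n\subseteq B^{A^n}$ is the subgroup of differences of members of $\mathcal C_n$. Let $D_0\subseteq B$ consist of the values of the constant functions in $D_1$. The family $(D_n)_{n\geq0}$ is closed under substitution of terms.

The Pontryagin dual of $B^{A^n}$ is $L_A(n)\otimes_KB^\vee$. So the annihilators $D_n^\perp$ form a subfunctor of $L_A\otimes_KB^\vee\in\Rep_{\Lambda(A)}$. Two subfunctors $F,F'$ that agree for $n\leq d$ are equal, by Theorem~\ref{main}(c) applied to $(F+F')/(F\cap F')$. Hence the $D_n$ with $n\leq d$ determine all the $D_n$.
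\end{proof}

\begin{rem}
For a cyclic group of prime power order the proof gives arity $2$. For a $k$--dimensional vector space it gives $2k$, whereas the sharp value is $k$ \cite{fkr}. When $A$ is a module, the same translation into functors also derives the finiteness, without the arity bound, from the finite length theorem of \cite{dg}.
\end{rem}

\section{Generic representations of finite sets and of free groups}\label{sets sec}

Kuhn \cite{kuhn} observes that his decomposition fails for functors on finite sets and on based finite sets. Both cases fit into Theorem~\ref{main}.

\begin{ex}
Let $\V$ be the variety of Boolean algebras. Stone duality takes $T_n$ to $\{0,1\}^n$, and every nonempty finite set is a retract of one of these. So $\Rep(\V;K)$ is the category of covariant functors on nonempty finite sets. Nonunital Boolean rings give based finite sets in the same way.

For these two varieties, Theorem~\ref{main} holds with no hypothesis on $K$. We need only supply $s_\alpha$ in Lemma~\ref{average} for an atom $\alpha$. Here $A=B\times\F_2$, with $\alpha$ the kernel of the projection to $B$, and we take $s_\alpha[b]=[(b,0)]$. A congruence $\varphi$ not containing $\alpha$ has the form $\varphi'\times0$. Then $p_\varphi s_\alpha[b]$ depends only on the image of $b$ in $B/\varphi'=A/(\alpha\vee\varphi)$, as required.

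For the Boolean algebra $A$ of subsets of a $k$--element set, $G_A=\Sigma_k$ and
$$L_A(S)=K[S]^{\otimes k},\qquad\Delta_A(S)=\ker(K[S]\ra K)^{\otimes k}.$$
The nonsplit surjection $K[S]\ra K$ discussed in \cite{kuhn} is $L_A\ra L_A/\Delta_A$ for $k=1$. These two categories were already understood by other means; see \cite{pirashvili,wg}.
\end{ex}

The variety $\mathcal G$ of all groups is not locally finite. However, for each subvariety $\V$, the category $\Rep(\V;K)$ is a full subcategory of $\Rep(\mathcal G;K)$ closed under subquotients. So our results describe a family of functors on free groups, and in characteristic $0$ they also control the extensions among them.

\begin{thm}
Let $K$ be an algebraically closed field of characteristic $0$, and let $\V$ be a locally finite variety of groups. Ext groups between finitely generated objects of $\Rep(\V;K)$ are the same in $\Rep(\V;K)$ and in $\Rep(\mathcal G;K)$.
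\end{thm}

\begin{proof}
By Corollary~\ref{hw cor}(b) and Proposition~\ref{prop 2}, it suffices to show that $\Ext^i_{\Rep(\mathcal G;K)}(L_A,L_B)=0$ for $i>0$ and finite groups $A$ and $B$.

Let $C_\bullet\ra A$ be the Kan loop group of the nerve of $A$, with its augmentation. Each $C_k$ is a finitely generated free group. The augmentation is a weak equivalence of Kan complexes, hence a simplicial homotopy equivalence. So $L_{C_\bullet}\ra L_A$ is a projective resolution in $\Rep(\mathcal G;K)$, and the augmented complex $K[\Map(A,B)]\ra K[\Map(C_\bullet,B)]$ is exact. The faces and the augmentation are surjective homomorphisms. As in Lemma~\ref{cech}, the homomorphisms therefore span a direct summand of this complex. So $K[\Hom(C_\bullet,B)]=\Hom(L_{C_\bullet},L_B)$ has no cohomology in positive degrees.
\end{proof}

A finite group $A$ has height at most $\log_2|A|$. Applying the theorem and Corollaries~\ref{simple cor} and~\ref{hw cor} to the variety generated by $A\times B$ gives the following.

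\begin{cor}
With $K$ as above, let $A$ and $B$ be finite groups. Let $F$ and $F'$ be subquotients of the functors $K[\Hom(-,A)]$ and $K[\Hom(-,B)]$ on finitely generated free groups. Then $F$ has finite length, its composition factors are among the $S(C,M)$ with $C$ a subquotient of $A$, and
$$\Ext^i_{\Rep(\mathcal G;K)}(F,F')=0\quad\text{for }i>\log_2|A|+\log_2|B|.$$
\end{cor}

\end{document}
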